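\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[Sum formula via Vandermonde's identity]
{Sum formula for finite multiple zeta values via Vandermonde's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite multiple zeta value, sum formula, Vandermonde's identity}
\subjclass[2020]{Primary 11M32; Secondary 05A19}
\begin{abstract}
 Saito and Wakabayashi established a sum formula for finite multiple zeta and zeta-star values.
 We give a short proof that obtains both versions at once from Vandermonde's identity,
 with no induction and no previously known relation among these values.
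\end{abstract}
\maketitle

\section{Introduction}
\subsection{Finite multiple zeta values}
Given positive integers $k_1,\dots,k_n$ with $k_1\ge2$, the sum of
$m_1^{-k_1}\dotsm m_n^{-k_n}$ over all $m_1>\dots>m_n\ge1$ is the
\emph{multiple zeta value} $\zeta(k_1,\dots,k_n)$.
Allowing equalities among the $m_j$ gives the
\emph{multiple zeta-star value} $\zeta^{\star}(k_1,\dots,k_n)$.

Zagier (see~\cite{KZ}) introduced finite counterparts of these numbers
in the $\Q$-algebra $\A=(\prod_p\F_p)/(\bigoplus_p\F_p)$,
where $\F_p=\Z/p\Z$ for each prime $p$.
An identity in $\A$ is thus a congruence modulo every sufficiently large prime,
and we denote an element of $\A$ by its $p$-component.

\begin{defn}\label{defn:FMZV}
 The \emph{finite multiple zeta(-star) values} (FMZ(S)Vs)
 attached to $k_1,\dots,k_n\in\Z_{\ge1}$ are the following elements of $\A$:
 \begin{align*}
  \zeta_{\A}(k_1,\dots,k_n)
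  &=\sum_{p>m_1>\dots>m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}},\\
  \zeta_{\A}^{\star}(k_1,\dots,k_n)
  &=\sum_{p>m_1\ge\dots\ge m_n\ge1}\frac{1}{m_1^{k_1}\dotsm m_n^{k_n}}.
 \end{align*}
\end{defn}

We normalize the Bernoulli numbers by $\sum_{m\ge0}B_mt^m/m!=t/(1-e^{-t})$.
Recall that $B_m=0$ for odd $m\ge3$, that $B_m$ is $p$-integral for $m\le p-2$,
and that the classical formula for sums of powers gives
\begin{equation}\label{eq:powers}
 \sum_{m=1}^{N}m^{p-1}=\frac1p\sum_{j=1}^{p}\binom{p}{j}B_{p-j}N^j
 \qquad(N\in\Z_{\ge0}).
\end{equation}

\subsection{Sum formula}
For integers $1\le i\le n\le k-1$, let
\[
 I_{k,n,i}=\{(k_1,\dots,k_n)\in\Z_{\ge1}^n\mid k_1+\dots+k_n=k,\;k_i\ge2\}.
\]
The classical sum formula \cite{Granville,Hoffman92} says that the sums of $\zeta$
and $\zeta^{\star}$ over $I_{k,n,1}$ are $\zeta(k)$ and $\binom{k-1}{n-1}\zeta(k)$
respectively.
Kaneko conjectured a finite analogue, namely the case $i=1$ of the theorem below,
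and Saito and Wakabayashi proved the theorem for every $i$.

\begin{thm}[Main theorem; Saito--Wakabayashi \cite{SW}]\label{thm:main}
 If $k$, $n$, and $i$ are integers with $1\le i\le n\le k-1$, then
 \begin{align*}
  \sum_{(k_1,\dots,k_n)\in I_{k,n,i}}\zeta_{\A}(k_1,\dots,k_n)
  &=(-1)^{i-1}\biggl(\binom{k-1}{i-1}+(-1)^n\binom{k-1}{n-i}\biggr)\frac{B_{p-k}}{k},\\
  \sum_{(k_1,\dots,k_n)\in I_{k,n,i}}\zeta_{\A}^{\star}(k_1,\dots,k_n)
  &=(-1)^{i-1}\biggl((-1)^n\binom{k-1}{i-1}+\binom{k-1}{n-i}\biggr)\frac{B_{p-k}}{k}.
 \end{align*}
\end{thm}

The original proof derives recurrences from the harmonic product, takes initial values
from Hoffman's duality \cite{Hoffman} and the evaluation in depth two,
and runs two inductions linked by a conversion from FMZSVs to FMZVs.
Oyama \cite{Oyama} later deduced the formula for FMZVs from his Ohno-type relation.
The star version of that relation, due to Hirose, Imatomi, Murahara, and Saito \cite{HIMS}
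and reproved by Seki and Yamamoto \cite{SY}, reduces the second sum
to a binomially weighted sum of values of depth two.

Each of these routes needs a general family of relations among FMZ(S)Vs,
and the purpose of this paper is to give a proof that needs none.
Both sums are coefficients of a single polynomial $G(a,b)$ after linear substitutions,
and $G$ is computed by Vandermonde's identity for $\binom{b-a}{p}$.
The only other inputs are the facts on $B_m$ recalled above,
the theorems of Fermat and Wilson, and Lagrange interpolation.

Several ingredients have precedents.
Generating functions of the kind used in Lemma~\ref{lem:gen} go back to the proofs of the
classical sum formula by Granville and Zagier (see~\cite{Granville}),
and Hirose, Murahara, and Saito \cite{HMS} studied their analogues
for symmetric multiple zeta values.
Lemma~\ref{lem:Glaisher} is a congruence of Glaisher \cite{Glaisher}, and
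Proposition~\ref{prop:G} is equivalent to the known evaluation of
$\zeta_{\A}(1,\dots,1,2,1,\dots,1)$ (see~\cite{HHT}); we prove both directly.
The work closest in method is that of Maesaka and Ono \cite{MO}, who also write a generating
function of FMZVs as a sum of products and read it as a convolution over the pairs $(m,p-m)$.
Their four-variable identity, proved by a cocycle argument and an evaluation quoted
from \cite{HHT}, contains Proposition~\ref{prop:G} for large $p$ as a limiting case.
What we contribute is the observation that Vandermonde's identity suffices here,
together with the short passage from it to both halves of Theorem~\ref{thm:main}.

\section{Proof of the main theorem}
Fix an odd prime $p$.
Let $S_{k,n,i},S_{k,n,i}^{\star}\in\F_p$ be the totals over $I_{k,n,i}$
of the two finite sums in Definition~\ref{defn:FMZV}.
We shall show that they have the asserted values whenever $p\ge k+2$.

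\subsection{Generating functions}
Define
\[
 G(a,b)=-\sum_{m=1}^{p-1}\frac1m\prod_{m<l<p}(l-a)\prod_{0<l<m}(l-b)\in\F_p[a,b].
\]

\begin{lem}[Generating functions]\label{lem:gen}
 In $\F_p[[x,y,z]]$, modulo terms of total degree at least $p-1$, we have
 \begin{align*}
  \sum_{1\le i\le n<k}S_{k,n,i}\,x^{k-n-1}y^{i-1}z^{n-i}&\equiv G(x-y,x-z),\\
  \sum_{1\le i\le n<k}S_{k,n,i}^{\star}\,x^{k-n-1}y^{i-1}z^{n-i}&\equiv G(x+z,x+y).
 \end{align*}
\end{lem}

\begin{proof}
 Put $W(t)=\prod_{0<l<p}(l-t)=t^{p-1}-1\in\F_p[t]$.
 Summing geometric series gives
 \[
  \sum_{\substack{k_1,\dots,k_n\ge1\\k_i\ge2}}
  \frac{x^{k_1+\dots+k_n-n-1}}{m_1^{k_1}\dotsm m_n^{k_n}}
  =\frac{1}{m_i}\prod_{j=1}^{n}\frac{1}{m_j-x}.
 \]
 Group the terms according to $m=m_i$.
 In the first series, the $m_j$ with $j<i$ form an arbitrary subset of $\{m+1,\dots,p-1\}$,
 and those with $j>i$ an arbitrary subset of $\{1,\dots,m-1\}$.
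 This series is therefore
 \[
  \sum_{m=1}^{p-1}\frac{1}{m(m-x)}
  \prod_{m<l<p}\Bigl(1+\frac{y}{l-x}\Bigr)\prod_{0<l<m}\Bigl(1+\frac{z}{l-x}\Bigr)
  =-\frac{G(x-y,x-z)}{W(x)}.
 \]
 In the second series, the subsets become multisets and may contain $m$, so we obtain
 \begin{align*}
  &\sum_{m=1}^{p-1}\frac{1}{m(m-x)}
  \prod_{m\le l<p}\Bigl(1-\frac{y}{l-x}\Bigr)^{-1}
  \prod_{0<l\le m}\Bigl(1-\frac{z}{l-x}\Bigr)^{-1}\\
  &\qquad=\sum_{m=1}^{p-1}\frac{W(x)}{m\prod_{m\le l<p}(l-x-y)\prod_{0<l\le m}(l-x-z)}
  =-\frac{W(x)\,G(x+z,x+y)}{W(x+y)W(x+z)}.
 \end{align*}
 Every factor $W$ is $-1$ modulo terms of degree $p-1$, which proves the lemma.
\end{proof}

\subsection{Computation of $G$}
Write $\binom{t}{p}=\sum_{k=1}^{p}c_kt^k\in\Q[t]$.

\begin{lem}[Glaisher's congruence]\label{lem:Glaisher}
 For $2\le k\le p-1$, the number $c_k$ is $p$-integral and
 $c_k\equiv(-1)^kB_{p-k}/k\pmod p$.
\end{lem}

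\begin{proof}
 The polynomial
 \[
  \frac1p\sum_{j=1}^{p}\binom{p}{j}B_{p-j}t^j-t-(p-1)!\binom{t}{p}\in\Q[t]
 \]
 has degree less than $p$.
 By \eqref{eq:powers} and Fermat's theorem,
 its values at $t=0,\dots,p-1$ are integers divisible by $p$.
 Lagrange interpolation at these points involves only denominators prime to $p$,
 so each of its coefficients is $p$ times a $p$-integral number.
 The coefficient of $t^k$ gives
 \[
  (p-1)!\,c_k\equiv\binom{p-1}{k-1}\frac{B_{p-k}}{k}
  \equiv(-1)^{k-1}\frac{B_{p-k}}{k}\pmod p,
 \]
 and $(p-1)!\equiv-1$ by Wilson's theorem.
\end{proof}

Let $G_d$ denote the homogeneous part of $G$ of degree $d$.

\begin{prop}\label{prop:G}
 For $2\le k\le p-2$, we have
 \[
  ab\,G_{k-2}(a,b)=\bigl(a^k-b^k-(a-b)^k\bigr)\frac{B_{p-k}}{k}.
 \]
\end{prop}

\begin{proof}
 For $0<m<p$, the following hold in $\F_p[a,b]$:
 \[
  \binom{-a}{p-m}=\frac{-a}{(p-m)!}\prod_{m<l<p}(l-a),\qquad
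  \binom{b}{m}=\frac{(-1)^{m-1}b}{m!}\prod_{0<l<m}(l-b).
 \]
 Since $m!\,(p-m)!\equiv(-1)^mm\pmod p$ by Wilson's theorem,
 $ab\,G(a,b)$ is the reduction modulo $p$ of the left-hand side of
 \[
  -\sum_{m=1}^{p-1}\binom{-a}{p-m}\binom{b}{m}
  =\binom{-a}{p}+\binom{b}{p}-\binom{b-a}{p},
 \]
 which is Vandermonde's identity in $\Q[a,b]$.
 By Lemma~\ref{lem:Glaisher}, the part of degree $k$ on the right is
 \[
  c_k\bigl((-a)^k+b^k-(b-a)^k\bigr)
  \equiv\bigl(a^k+(-b)^k-(a-b)^k\bigr)\frac{B_{p-k}}{k}\pmod p.
 \]
 We may replace $(-b)^k$ by $-b^k$, because $B_{p-k}=0$ if $k$ is even.
\end{proof}

\subsection{Computation of $S_{k,n,i}$ and $S_{k,n,i}^{\star}$}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $p\ge k+2$.
 Take the parts of degree $k-2$ in Lemma~\ref{lem:gen} and set $x=1$.
 This shows that $S_{k,n,i}$ and $S_{k,n,i}^{\star}$ are the coefficients of
 $y^{i-1}z^{n-i}$ in $G_{k-2}(a,b)$ for $(a,b)=(1-y,1-z)$ and $(a,b)=(1+z,1+y)$ respectively.
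 In both cases $a$ and $b$ are units of $\F_p[[y,z]]$ and $a-b=z-y$,
 so Proposition~\ref{prop:G} gives
 \[
  G_{k-2}(a,b)
  =\biggl(\frac{a^{k-1}}{b}-\frac{b^{k-1}}{a}-\frac{(z-y)^k}{ab}\biggr)\frac{B_{p-k}}{k}.
 \]
 The third fraction has no term of degree below $k$, whereas $y^{i-1}z^{n-i}$ has degree $n-1<k$.
 Each of the other two is a binomial power in one variable times a geometric series
 in the other, and we read off
 \begin{align*}
  S_{k,n,i}
  &=\biggl((-1)^{i-1}\binom{k-1}{i-1}-(-1)^{n-i}\binom{k-1}{n-i}\biggr)\frac{B_{p-k}}{k},\\
  S_{k,n,i}^{\star}
  &=\biggl((-1)^{i-1}\binom{k-1}{n-i}-(-1)^{n-i}\binom{k-1}{i-1}\biggr)\frac{B_{p-k}}{k}.
 \end{align*}
 As $-(-1)^{n-i}=(-1)^{i-1}(-1)^n$, these are the required formulas.
\end{proof}

\end{document}
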